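\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\chain}[1]{\{#1_n\}_{n\geq0}}
\numberwithin{equation}{section}

\begin{document}

\title{Recurrence and transience criteria for step and periodic\\
Markov chains with arbitrary jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find necessary and sufficient conditions for the recurrence of two classes
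of Markov chains on the line, with no assumption on the tails, moments or
symmetry of the jumps.

If the jump law depends only on the sign of the position, and $A$, $B$ are the
two ladder heights directed towards the origin, then the chain is recurrent if
and only if $A$ or $B$ has finite mean or
$\Re(1-\E e^{i\xi A})^{-1}\,\Re(1-\E e^{i\xi B})^{-1}$ is not integrable at
the origin. This is the analogue of Spitzer's criterion for the oscillating
random walk. For symmetric jumps we also give an integral test in terms of the
tails. It is always sufficient for recurrence, and it is necessary as soon as
one of the two laws is unimodal or attracted to a stable law.

If the jump law depends periodically on the position, then, under an
irreducibility condition, the chain is recurrent if and only if the random
walk with the averaged jump law is recurrent.
\end{abstract}

\section{Introduction}

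For a probability measure $m$ on $\R$ put
$\Psi_m(\xi):=\int(1-e^{i\xi y})\,m(dy)$. By the theorem of Chung and Fuchs
\cite{CF}, the random walk with jump law $m$ is recurrent if and only if
\begin{equation}\label{CF}
\limsup_{q\downarrow0}\int_{-\delta}^{\delta}\Re\frac{1}{q+\Psi_m(\xi)}\,d\xi=\infty
\end{equation}
for some, or equivalently every, $\delta>0$. A deeper theorem, due to Spitzer
\cite{Spi} on $\ZZ$ and to Ornstein \cite{Orn} on $\R$, says that for
$m\neq\delta_0$ one may simply set $q=0$. The aim of this paper is to obtain
equally complete criteria for two kinds of chains whose jump law depends on
the position.

Let $\St$ be $\R$ or $\ZZ$, let $\{\mu_x\}_{x\in\St}$ be a measurable family
of probability measures on $\St$, and let $\chain{X}$ be the Markov chain with
transition kernel $p(x,\cdot):=\mu_x(\cdot-x)$. We call it \emph{recurrent} if
$\PP^x(\liminf_n|X_n|<\infty)=1$ for all $x$, and \emph{transient} if
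$\PP^x(|X_n|\to\infty)=1$ for all $x$. For irreducible T-chains, such as the
stable-like chains of \cite{San}, these are the usual notions of Harris
recurrence and transience (see \cite[Theorem 9.2.2]{MT}). The two cases are
the following.

\begin{enumerate}
\item[(i)] The \emph{step chain}, also called the oscillating or switching
random walk, has $\mu_x=\mu_-$ for $x<0$ and $\mu_x=\mu_+$ for $x\geq0$, where
$\mu_\pm\neq\delta_0$. Let $A$ be the first strict ascending ladder height of
the random walk with jump law $\mu_-$. Let $B$ be the absolute value of the
first strict descending ladder height of the walk with jump law $\mu_+$. We
write $\Psi_A,\Psi_B,\Psi_\pm$ for the functions $\Psi_m$ of the laws of
$A,B$ and of $\mu_\pm$.

\item[(ii)] The \emph{periodic chain} has $\mu_{x+\tau}=\mu_x$ for all $x$ and
some positive $\tau\in\St$. Put $Q:=[0,\tau)\cap\St$ and
$K:=\sum_{n\geq1}2^{-n}p^n$. We assume the following irreducibility condition:
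\begin{description}
\item[(P)] there are $\varepsilon\in(0,1)$ and a probability measure $m_0$
with bounded support such that $K(x,\cdot)\geq\varepsilon m_0$ for all
$x\in Q$.
\end{description}
It holds for every irreducible chain on $\ZZ$. It also holds on $\R$ if the
$\mu_x$ have densities $f_x(y)$ that are positive and continuous in $(x,y)$.
Under (P) the chain $X_n \bmod\tau$ has a unique invariant probability measure
$\pi$, and we define the \emph{averaged jump law}
$\bar\mu:=\int_Q\mu_x\,\pi(dx)$.
\end{enumerate}

If $A$ or $B$ is defective, then the step chain is transient. Indeed, on each
entry into the corresponding half-line it stays there forever with probability
bounded away from zero, so it changes sign finitely often. A nondegenerate
random walk that stays in a half-line tends to infinity. From now on we
therefore assume that $A$ and $B$ are proper, which is automatic for symmetric
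$\mu_\pm$.

Our main results are the following three theorems.

\begin{theorem}\label{tm1}
The step chain is either recurrent or transient. It is recurrent if and only
if $\E A<\infty$, or $\E B<\infty$, or
\begin{equation}\label{main}
\int_{-1}^{1}\Re\frac{1}{\Psi_A(\xi)}\;\Re\frac{1}{\Psi_B(\xi)}\,d\xi=\infty.
\end{equation}
In that case $\PP^0(\liminf_n|X_n|=0)=1$.
\end{theorem}

For symmetric jumps the ladder heights can be eliminated. For $r,\xi>0$ put
$$U_\pm(r):=\left(\int\frac{y^2}{y^2+r^2}\,\mu_\pm(dy)\right)^{-1/2},\qquad
\theta_\pm(\xi):=\frac1\pi\,\mathrm{p.v.}\!\int_0^\infty
\frac{\xi\log\Psi_\pm(\eta)}{\eta^2-\xi^2}\,d\eta .$$
We say that $\mu_\pm$ is \emph{regular} if
$\liminf_{\xi\downarrow0}\Psi_\pm(\xi)U_\pm(1/\xi)^2>0$. Symmetric laws that
are unimodal, or in the domain of attraction of a stable law, are regular
(Remark \ref{rem}).

\begin{theorem}\label{tm2}
Let $\mu_-$ and $\mu_+$ be symmetric.
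\begin{enumerate}
\item[(i)] The step chain is recurrent if and only if $\mu_-$ or $\mu_+$ has
finite variance or
\begin{equation}\label{phase}
\int_0^1\frac{\cos\theta_-(\xi)\cos\theta_+(\xi)}
{\sqrt{\Psi_-(\xi)\Psi_+(\xi)}}\,d\xi=\infty.
\end{equation}
\item[(ii)] The step chain is recurrent if
\begin{equation}\label{tail}
\int_1^\infty U_-'(r)\,U_+'(r)\,dr=\infty.
\end{equation}
\item[(iii)] If at least one of $\mu_-,\mu_+$ is regular, then \eqref{tail} is
also necessary for recurrence.
\end{enumerate}
\end{theorem}

The cosines cannot be omitted from \eqref{phase}, even for unimodal laws, and
regularity cannot be omitted from (iii); see Remark \ref{rem}.

\begin{theorem}\label{tm3}
Under {\rm(P)} the periodic chain is either recurrent or transient. It is
recurrent if and only if the random walk with jump law $\bar\mu$ is recurrent.
\end{theorem}

For stable-like chains these theorems give the next two corollaries. Here
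$f\asymp g$ means that $f/g$ lies between two positive constants.

\begin{corollary}\label{c1}
Let $\mu_\pm$ be symmetric and let $\mu_+(|y|>r)\asymp r^{-\beta}L(r)$ for
large $r$, where $\beta\in(0,2)$ and $L$ is slowly varying. Then the step
chain is recurrent if and only if
$\int^\infty U_-(r)\,r^{\beta/2-2}L(r)^{-1/2}\,dr=\infty$. In particular, if
$\mu_-(|y|>r)\asymp r^{-\alpha}$ and $\mu_+(|y|>r)\asymp r^{-\beta}$ with
$\alpha,\beta\in(0,2)$, then it is recurrent if and only if
$\alpha+\beta\geq2$.
\end{corollary}

\begin{corollary}\label{c2}
Consider a periodic chain on $\R$ and a measurable $\tau$-periodic function
$\alpha:\R\to(0,2)$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\mu_x$ has a symmetric density $f_x(y)$, positive and continuous
in $(x,y)$, and $f_x(y)\asymp|y|^{-\alpha(x)-1}$ for large $|y|$, uniformly in
$x$;
\item[(ii)] $\mu_x$ has characteristic function
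$\exp(-\gamma(x)|\xi|^{\alpha(x)})$, where $\inf\alpha>0$ and $\gamma$ is
measurable with $\gamma\asymp1$.
\end{enumerate}
Then the chain is recurrent if and only if
$\operatorname{ess\,inf}\alpha\geq1$.
\end{corollary}

Let us compare this with earlier work. Sandri\'c \cite{San} obtained the
criterion $\alpha+\beta\geq2$ when $\mu_\pm$ are exactly symmetric stable. He
also obtained the criterion $\inf\alpha\geq1$ for periodic chains with
symmetric densities $f_x(y)\sim c(x)|y|^{-\alpha(x)-1}$, provided that the
infimum is attained on a set of positive measure. His proofs build on the
continuous-time results of B\"ottcher \cite{Bot} and Franke \cite{Fra}.
Corollaries \ref{c1} and \ref{c2} contain these two theorems and remove the
proviso. Menshikov, Petritis and Wade \cite[Theorem 3.5]{MPW} extended the
first theorem to densities asymptotic to $c_-|y|^{-\alpha-1}$ and
$c_+|y|^{-\beta-1}$, assuming a polynomial rate of convergence when
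$\alpha+\beta=2$. Corollary \ref{c1} needs no density and no rate, and it
allows one of the two symmetric laws to be arbitrary.

The step chain on $\ZZ$ was studied by Kemperman \cite{Kem}. He showed that
recurrence is equivalent to $\sum_nu(n)v(n)=\infty$, where $u,v$ are the
renewal sequences of $A,B$. Rogozin and Foss \cite{RF} used Wiener--Hopf
factorization to give an integral form of this condition, and they treated
walks attracted to stable laws away from the critical case. Br\'emont
\cite{Bre} pointed out that Kemperman's results correspond to \eqref{CF}. He
raised the problem of proving a counterpart of Spitzer's theorem and
established preliminaries for it. Theorem \ref{tm1} provides such a
counterpart, on $\R$ as well as on $\ZZ$. For general laws, Vo \cite{Vo} (on
$\ZZ$) and Vysotsky \cite{Vys} (on $\R$) have given sufficient conditions for
recurrence, such as $\int_0^\infty\PP(A>r)\PP(B>r)\,dr<\infty$. For
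$\mu_-=\mu_+$, parts (ii) and (iii) of Theorem \ref{tm2} are a form of Shepp's
tail test \cite{Sh62}.

As for Theorem \ref{tm3}, one-sided conditions of Chung--Fuchs type for Feller
processes, involving the supremum or the infimum of the symbol over $x$, can
be found in \cite{San2}. Fourier and series criteria for certain Markov random
walks are given in \cite{CLOR}.

We now describe the proofs. Following Kemperman, we reduce the step chain to
the question whether two independent renewal processes come close infinitely
often. A second moment argument then gives a criterion like \eqref{CF} with a
product of two real parts. Such products also govern intersections of L\'evy
processes, as shown by Khoshnevisan and Xiao \cite{KX}. The main work is to
remove the limit in $q$. An inequality for geometric means shows that
convergence of the integral in \eqref{main} restricts the growth of the
renewal functions. This implies that a potential kernel, in the spirit of
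\cite{Spi}, is bounded, and its boundedness forces transience. The same
inequality gives the tail test. For the periodic chain we use the splitting
technique \cite{Num} to embed a random walk, and we show that its function
$\Psi$ is a multiple of $\Psi_{\bar\mu}$ up to an error
$O(\Re\Psi_{\bar\mu})$.

Section 2 contains the analytic estimates. Theorems \ref{tm1}, \ref{tm2} and
\ref{tm3} are proved in Sections 3, 4 and 5. Section 6 records the
consequences for chains on $\ZZ$, including two cases left open in \cite{San}.
Throughout, $c$ and $C$ are positive constants that may depend on the laws
involved and may change from line to line. The reflection of a measure $m$ is
denoted by $\check m$.

\section{Preliminary and auxiliary results}

Since $|1-\Psi_m|\leq1$, and $1-\cos z\geq z^2/3$ for $|z|\leq1$, we have
\begin{equation}\label{elem}
|\Psi_m|^2\leq2\Re\Psi_m,\qquad\text{and}\qquad
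\Re\Psi_m(\xi)\geq c\xi^2\ \text{ near $0$ if }m\neq\delta_0.
\end{equation}

\begin{lemma}\label{pert}
Let $z,z'$ be complex numbers with positive real parts such that
$\Re z\asymp\Re z'$ and $|z-z'|\leq C\Re z$. Then
$\Re(q+z)^{-1}\asymp\Re(q+z')^{-1}$ for all $q\geq0$, with constants depending
only on those in the hypothesis.
\end{lemma}
\begin{proof}
We have $\Re(q+z)\asymp\Re(q+z')$. Also $|z-z'|$ is at most a constant times
each of $|q+z|$ and $|q+z'|$, so $|q+z|\asymp|q+z'|$. Now use
$\Re(1/w)=\Re w/|w|^2$.
\end{proof}

For $\lambda>0$ let
$P_\lambda g:=\pi^{-1}\int_\R\lambda(\lambda^2+\xi^2)^{-1}g(\xi)\,d\xi$ be the
Poisson integral of $g$ at the point $i\lambda$. In this section $A$ and $B$
are arbitrary random variables with values in $(0,\infty)$. The function
$\Psi_A(z)=\E(1-e^{izA})$ is holomorphic with positive real part in the upper
half-plane. Hence it is an outer function (see \cite[Chapter II]{Gar}): on the
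real line $\arg\Psi_A$ is the conjugate function of $\log|\Psi_A|$, and
\begin{equation}\label{outer}
P_\lambda\log|\Psi_A|=\log\Psi_A(i\lambda).
\end{equation}
Define, for $r>0$ and $q\geq0$,
$$U_A(r):=\left(\E\frac{A}{A+r}\right)^{-1},\qquad
\rho_A^q:=\Re\frac1{q+\Psi_A},\qquad\rho_A:=\rho_A^0 .$$
As $r\uparrow\infty$ we have $U_A(r)\uparrow\infty$ and
$U_A(r)/r\downarrow1/\E A$. From $z/(1+z)\leq1-e^{-z}\leq2z/(1+z)$ we get
\begin{equation}\label{lap}
1/U_A(r)\leq\Psi_A(i/r)\leq2/U_A(r).
\end{equation}
For $q>0$ the function $1/(q+\Psi_A)$ is bounded and holomorphic, so
$P_\lambda\rho_A^q=1/(q+\Psi_A(i\lambda))$. Using Fatou's lemma for $q=0$, we
obtain for all $q\geq0$
\begin{equation}\label{mass}
P_\lambda\rho^q_A\leq U_A(1/\lambda),\qquad
\int_{-\lambda}^\lambda\rho^q_A\,d\xi\leq2\pi\lambda\,U_A(1/\lambda).
\end{equation}

The next estimate is of the kind used to bound ladder renewal functions of
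symmetric L\'evy processes; see \cite[Section 2]{BGR}.

\begin{lemma}\label{geo}
Let $m\neq\delta_0$ and $H_m(r):=\int y^2(y^2+r^2)^{-1}m(dy)$. Then
$\Re\Psi_m(\xi)\leq4(1+r^2\xi^2)H_m(r)$ and
$$\tfrac14H_m(r)\leq\exp\big(P_{1/r}\log\Re\Psi_m\big)\leq16H_m(r).$$
\end{lemma}
\begin{proof}
Put $h(y):=y^2/(y^2+r^2)$. Then
$1-\cos\xi y\leq2(1\wedge\xi^2y^2)\leq4(1+r^2\xi^2)h(y)$. This gives the first
claim, and also the upper bound because $P_{1/r}\log(1+r^2\xi^2)=\log4$. By
Jensen's inequality for the probability measure $m^*:=h\,m/H_m(r)$,
$$\log\Re\Psi_m(\xi)\geq\log H_m(r)+\int\log\frac{1-\cos\xi y}{h(y)}\,m^*(dy).$$
Apply $P_{1/r}$. The integrand is at most $\log(4+4r^2\xi^2)$, so the
integrals may be exchanged. By \eqref{outer} for the constant random variable
$|y|$,
$$P_{1/r}\log(1-\cos\xi y)=\log\frac{(1-e^{-|y|/r})^2}{2}\geq\log\frac{h(y)}4 .$$
The lower bound follows.
\end{proof}

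\begin{definition}
For a positive $C^2$ function $U$ on $[1,\infty)$ put $e_U:=rU'/U$ and
$G_U:=U-rU'=(1-e_U)U$. We call $U$ \emph{admissible} if $0\leq e_U\leq1$ and
$|re_U'|\leq2e_U(1-e_U)$. For admissible $U,V$ put
$$J(U,V):=\int_1^\infty U'V'\,dr .$$
We write $e_A,G_A$ for $e_{U_A},G_{U_A}$.
\end{definition}

\begin{lemma}\label{adm}
The functions $U_A$ and $H_m^{-1/2}$ (for $m\neq\delta_0$) are admissible.
Moreover,
$$G_A=U_A^2\,\E\frac{A^2}{(A+r)^2},\qquad 0\leq rG_A'\leq2e_A(1-e_A)U_A .$$
\end{lemma}
\begin{proof}
Both functions have the form $U=(\int(1-s)\,dm)^{-1/k}$, where
$s=r^k/(|y|^k+r^k)$ and $k\in\{1,2\}$. Let $\E^*$ be the expectation under the
probability measure proportional to $(1-s)\,dm$. Since
$r\partial_rs=ks(1-s)$, differentiation gives
\begin{equation}\label{es}
e_U=\E^*s,\qquad re_U'=k\,(e_U-2\E^*s^2+e_U^2).
\end{equation}
As $e_U^2\leq\E^*s^2\leq e_U$, we get $|re_U'|\leq ke_U(1-e_U)$. For $k=1$ the
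remaining claims follow from $1-e_U=\E^*(1-s)$ and
$rG_U'=U\,(e_U(1-e_U)-re_U')$.
\end{proof}

\begin{lemma}\label{J}
Let $U,V$ be admissible.
\begin{enumerate}
\item[(i)] $J(U,V)<\infty$ if and only if $UV/r$ is bounded and
$\int_1^\infty G_UG_V\,r^{-2}dr<\infty$. In that case
\begin{equation}\label{K}
\int_1^\infty e_V(1-e_V)\,UV\,\frac{dr}{r^2}<\infty.
\end{equation}
\item[(ii)] If $J(U,V)<\infty$, and $U_1\leq CU$ and $V_1\leq CV$ are
admissible, then $J(U_1,V_1)<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The equivalence follows from the identity $(UV/r)'=U'V'-G_UG_V/r^2$, in
which $U'V'$ and $G_UG_V$ are nonnegative. For \eqref{K}, multiply
$e_V(1-e_V)\leq e_Ue_V+(1-e_U)(1-e_V)$ by $UV/r^2$ and integrate.

(ii) Put $f:=e_VV/r$ and $g:=(1-e_V)U/r$. Since $V_1'\leq CV/r$ and
$U_1'\leq CU/r$,
$$U_1'V_1'=e_VU_1'V_1'+(1-e_V)U_1'V_1'\leq CfU_1'+CgV_1'.$$
Admissibility gives
$$|f'|\leq3e_V(1-e_V)\frac V{r^2},\qquad
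|g'|\leq\big((1-e_U)(1-e_V)+2e_V(1-e_V)\big)\frac U{r^2}.$$
By (i), the functions $fU_1$ and $gV_1$ are bounded, and $|f'|U_1$ and
$|g'|V_1$ are integrable. Integration by parts shows that $fU_1'$ and $gV_1'$
are integrable.
\end{proof}

We can now compare $J(U_A,U_B)$ with the integrals
$$I_q(\delta):=\int_{-\delta}^\delta\rho_A^q\rho_B^q\,d\xi,\qquad
q\geq0,\ \delta>0.$$

\begin{proposition}\label{key}
\begin{enumerate}
\item[(i)] If $\E A=\E B=\infty$ and $I_0(\delta)<\infty$ for some $\delta$,
then $J(U_A,U_B)<\infty$. In particular $U_A(r)U_B(r)\leq Cr$ for $r\geq1$.
\item[(ii)] If $J(U_A,U_B)<\infty$, then $\E A=\E B=\infty$. If in addition
\begin{equation}\label{regB}
\liminf_{\xi\downarrow0}|\Psi_B(\xi)|\,U_B(1/\xi)>0,
\end{equation}
then $I_0(\delta)<\infty$ for some $\delta$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We first prove a variant of the Carleman--Knopp inequality. Let $f\geq0$
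be integrable. Since $P_\lambda\log|\xi|=\log\lambda$, Jensen's inequality
gives
$$\exp(P_\lambda\log f)=\frac1\lambda\exp\big(P_\lambda\log(|\xi|f)\big)
\leq\frac1\pi\int_\R\frac{|\xi|f(\xi)}{\lambda^2+\xi^2}\,d\xi .$$
Integrating in $\lambda$, we obtain
\begin{equation}\label{carl}
\int_0^\infty\exp(P_\lambda\log f)\,d\lambda\leq\frac12\int_\R f\,d\xi .
\end{equation}

Next, $\rho_A=\Re\Psi_A/|\Psi_A|^2$. By Lemma \ref{geo}, \eqref{outer},
\eqref{lap} and Lemma \ref{adm},
\begin{equation}\label{geoG}
\exp\big(P_{1/r}\log\rho_A\big)\geq
\frac{U_A(r)^2}{16}\,\E\frac{A^2}{A^2+r^2}\geq\frac{G_A(r)}{16},
\end{equation}
and the same holds for $B$. Take $f:=\rho_A\rho_B$ on $(-\delta,\delta)$ and
$f:=(1+\xi^2)^{-1}$ elsewhere. Then $f$ is integrable and
$$\log f\geq\log(\rho_A\rho_B)-1_{\{|\xi|\geq\delta\}}
\big(\rho_A+\rho_B+\log(1+\xi^2)\big).$$
For $\lambda\leq1$ and $|\xi|\geq\delta$ we have
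$\lambda/(\lambda^2+\xi^2)\leq C/(1+\xi^2)$. So by \eqref{mass} the Poisson
integral of the last term is bounded for $\lambda\in(0,1]$. Hence
\eqref{carl} and \eqref{geoG} yield
$$\int_1^\infty G_AG_B\,\frac{dr}{r^2}
=\int_0^1G_A(1/\lambda)G_B(1/\lambda)\,d\lambda<\infty .$$

Since $\E A=\infty$ and $(U_A/r)'=-G_A/r^2$, we have
$U_A(r)=r\int_r^\infty G_A(s)s^{-2}ds$, and likewise for $B$. Both $G_A$ and
$G_B$ are nondecreasing. Chebyshev's integral inequality for the probability
measure $rs^{-2}ds$ on $[r,\infty)$ therefore gives
$$U_A(r)U_B(r)\leq r\int_r^\infty G_AG_B\,\frac{ds}{s^2}\leq Cr .$$
Now apply Lemma \ref{J}(i).

(ii) By Lemma \ref{J}(i) the function $U_AU_B/r$ is bounded. It is at least
$U_B/\E A$ and at least $U_A/\E B$, so both means are infinite. Assume
\eqref{regB}. From $1-\cos z\leq5z^2/(1+z)^2$ for $z\geq0$, and from Lemma
\ref{adm}, we get $\rho_B(\xi)\leq CG_B(1/\xi)$ for small $\xi>0$. By
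Tonelli's theorem, \eqref{mass} and Lemma \ref{adm},
\begin{align*}
\int_0^1\rho_A(\xi)G_B(1/\xi)\,d\xi
&=G_B(1)\int_0^1\rho_A\,d\xi+\int_1^\infty G_B'(r)\int_0^{1/r}\rho_A\,d\xi\,dr\\
&\leq C+C\int_1^\infty e_B(1-e_B)\,U_AU_B\,\frac{dr}{r^2}.
\end{align*}
This is finite by \eqref{K}. Since $\rho_A$ and $\rho_B$ are even, the claim
follows.
\end{proof}

\section{Proof of Theorem \ref{tm1}}

Let $\{S_i\}_{i\geq0}$ and $\{T_j\}_{j\geq0}$ be independent random walks
started at $0$, with jumps distributed as $A$ and $B$. For $q\geq0$ put
$t:=1/(1+q)$ and
$$u^q:=\sum_{i\geq0}t^{i+1}\PP(S_i\in\cdot),\qquad
v^q:=\sum_{j\geq0}t^{j+1}\PP(T_j\in\cdot),\qquad W^q:=\check u^q*v^q .$$
As $q\downarrow0$ these measures increase to $u:=u^0$, $v:=v^0$ and $W:=W^0$.
For $q>0$ the measures $u^q,v^q$ are finite, with Fourier transforms
$1/(q+\Psi_A)$ and $1/(q+\Psi_B)$. Hence
\begin{equation}\label{Gamma}
\Gamma^q:=(u^q+\check u^q)*(v^q+\check v^q)
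=W^q+\check W^q+u^q*v^q+\check u^q*\check v^q
\end{equation}
has the nonnegative Fourier transform $4\rho_A^q\rho_B^q$.

\begin{lemma}\label{four}
For all $\varepsilon,\delta>0$ there are $C,C'$ such that, for $0<q\leq1$,
$$\sup_xW^q([x-\varepsilon,x+\varepsilon])\leq CI_q(\delta)
\leq C'W^q([-\varepsilon,\varepsilon]).$$
This remains true if $A$ and $B$ are only nonnegative and not a.s.\ zero.
\end{lemma}
\begin{proof}
A multiple of a Fej\'er kernel gives a function
$g\geq1_{[-\varepsilon,\varepsilon]}$ whose Fourier transform is bounded and
supported in $[-\delta,\delta]$. Parseval's formula then gives
$\int g(y-x)\,\Gamma^q(dy)\leq CI_q(\delta)$, which proves the first
inequality.

A sufficiently narrow triangular function
$0\leq g\leq1_{[-\varepsilon,\varepsilon]}$ has a nonnegative Fourier
transform that is bounded below on $[-\delta,\delta]$. Hence
$$cI_q(\delta)\leq\Gamma^q([-\varepsilon,\varepsilon])\leq
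2W^q([-\varepsilon,\varepsilon])+2u([0,\varepsilon])v([0,\varepsilon]).$$
The second inequality follows because
$W^q([-\varepsilon,\varepsilon])\geq t^2\geq1/4$.
\end{proof}

Consequently the condition
\begin{equation}\tag{T}
\sup_{0<q\leq1}I_q(\delta)<\infty
\end{equation}
does not depend on $\delta$. It is equivalent to
$W([-\varepsilon,\varepsilon])<\infty$ for one, or for every, $\varepsilon>0$,
and it implies $\sup_xW([x-\varepsilon,x+\varepsilon])<\infty$.

\begin{proposition}\label{dich}
If {\rm(T)} holds, then the step chain is transient. Otherwise
$\liminf_n|X_n|\leq|x|$ holds $\PP^x$-a.s.\ for every $x$.
\end{proposition}
\begin{proof}
We use the ladder chain $\chain{Z}$ of \cite{Kem,Vys}. Put $Z_0:=X_0=x$. If
$Z_n<0$, let $Z_{n+1}$ be the first later value of $X$ above $Z_n$. If
$Z_n\geq0$, let it be the first later value below $Z_n$. In the meantime $X$
stays on the same side of the origin and no closer to it than $Z_n$. Therefore
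$\liminf|X_n|=\liminf|Z_n|$. By the strong Markov property we may take
$$Z_n=x+S_{i_n}-T_{j_n},$$
where $(i_n,j_n)$ is the lattice path from $(0,0)$ that increases its first
coordinate by one when $Z_n<0$, and its second coordinate otherwise. Under (T)
the expected number of pairs $(i,j)$ with $x+S_i-T_j$ in a given bounded set
is finite, so $|Z_n|\to\infty$ a.s.

Suppose that (T) fails, and fix $\varepsilon>0$. Call $(i,j)$ \emph{close} if
$|S_i-T_j|\leq\varepsilon$. Let $N^q$ be the sum of $t^{i+j}$ over all close
pairs. For $0<q\leq1$ we have
$1\leq\E N^q=t^{-2}W^q([-\varepsilon,\varepsilon])<\infty$, and
$\E N^q\to\infty$ as $q\downarrow0$.

To estimate $\E(N^q)^2$, consider two close pairs $(i,j)$ and $(i',j')$. Up to
interchanging them, there are two cases. If $i\leq i'$ and $j\leq j'$, then
the increments $S_{i'}-S_i$ and $T_{j'}-T_j$ differ by at most $2\varepsilon$
and are independent of $(S_i,T_j)$. These terms contribute at most
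$$\E N^q\cdot t^{-2}W^q([-2\varepsilon,2\varepsilon]).$$
If $i<i'$ and $j>j'$, then $S_{i'}-S_i$ and $T_j-T_{j'}$ are nonnegative with
sum at most $2\varepsilon$, and $|S_i-T_{j'}|\leq3\varepsilon$. These terms
contribute at most
$$t^{-2}W^q([-3\varepsilon,3\varepsilon])\,
u([0,2\varepsilon])\,v([0,2\varepsilon]).$$
By Lemma \ref{four} it follows that $\E(N^q)^2\leq C(\E N^q)^2$. The
Paley--Zygmund inequality gives $\PP(N^q\geq\E N^q/2)\geq c$, so with positive
probability there are infinitely many close pairs.

Since $S_i,T_j\to\infty$, this event agrees a.s.\ with the event that there
are close pairs with $i\wedge j$ arbitrarily large. The latter is invariant
under finite permutations of the i.i.d.\ pairs of jumps. By the Hewitt--Savage
law it has probability one.

Let $(i,j)$ be close, and let $n$ be the last time at which the lattice path
is in $[0,i]\times[0,j]$. Then $n\geq i\wedge j$. If the path leaves through
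its first coordinate, then $i_n=i$ and $x+S_i-T_j\leq Z_n<0$. Otherwise
$j_n=j$ and $0\leq Z_n\leq x+S_i-T_j$. In both cases
$|Z_n|\leq|x|+\varepsilon$. Thus $\liminf|Z_n|\leq|x|+\varepsilon$ a.s., and
$\varepsilon$ was arbitrary.
\end{proof}

It remains to remove the parameter $q$ from (T).

\begin{proposition}\label{limit}
For every $\delta>0$, condition {\rm(T)} holds if and only if
$\E A=\E B=\infty$ and $I_0(\delta)<\infty$.
\end{proposition}
\begin{proof}
Assume (T). Then $I_0(\delta)<\infty$ by Fatou's lemma, and
$u([0,r])v([0,r])\leq W([-r,r])\leq Cr$ for $r\geq1$. Wald's identity gives
$u([0,r])\geq r/\E A$, while $v([0,r])\to\infty$. Hence $\E A=\infty$, and by
symmetry $\E B=\infty$.

Conversely, assume that both means are infinite and $I_0(\delta)<\infty$. We
prove (T) in four steps.

\emph{Step 1: reduction to $\ZZ$.} Let $\vartheta$ be uniform on $[0,1)$ and
$\zeta$ uniform on $\{-1,0,1\}$, independent of each other and of $A$. Put
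$$A':=\lfloor A+\vartheta\rfloor+\zeta\,1_{\{A+\vartheta\geq2\}}.$$
Then $A'$ is a nonnegative integer, $|A'-A|\leq2$ and $\E(A'\mid A)=A$. The
law of $A'$ charges two consecutive positive integers. Also
$|\Psi_{A'}-\Psi_A|\leq2\xi^2$. By \eqref{elem} and Lemma \ref{pert},
$\rho^q_{A'}\asymp\rho^q_A$ near the origin, uniformly in $q\geq0$. Define
$B'$ in the same way. Since we may decrease $\delta$, both the hypothesis and
the conclusion are unchanged when $(A,B)$ is replaced by $(A',B')$.

Conditioning $A'$ and $B'$ to be positive only multiplies $I_0(\delta)$ and
$W$ by a constant. We may therefore assume that $A$ and $B$ take values in
$\{1,2,\dots\}$ and are aperiodic. Then $\Re\Psi_A$ and $\Re\Psi_B$ are at
least $c\xi^2$ on $[-\pi,\pi]$, and $I_0(\pi)<\infty$. We identify measures on
$\ZZ$ with their mass functions. We have to show that $W(0)<\infty$.

\emph{Step 2: a subadditive kernel.} For $q>0$ and $x\in\ZZ$ put
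$$a_q(x):=W^q(0)-W^q(x),\qquad\text{where}\quad
W^q(x)=\sum_{i,j}t^{i+j+2}\,\PP(x+S_i=T_j).$$
Both walks are strictly increasing, so the solutions $(i,j)$ of $x+S_i=T_j$
are totally ordered. Let $(i_*,j_*)$ be the least one, and put
$h(x):=\E\,t^{i_*+j_*}$, with the value $0$ inside the expectation if there is
no solution. The event $\{(i_*,j_*)=(i,j)\}$ depends only on the first $i$
jumps of $S$ and the first $j$ jumps of $T$. Restarting both walks at
$(i_*,j_*)$ gives
$$W^q(x)=h(x)W^q(0),\qquad W^q(x+y)\geq h(x)W^q(y).$$
Thus $0\leq h\leq1$ and $h(x+y)\geq h(x)h(y)$. Since $a_q=W^q(0)(1-h)$, we
obtain
\begin{equation}\label{subadd}
0\leq a_q(x+y)\leq a_q(x)+a_q(y).
\end{equation}

\emph{Step 3: the kernel is bounded.} By \eqref{Gamma}, for $x\geq1$,
$$a_q(x)+a_q(-x)\leq\Gamma^q(0)-\Gamma^q(x)+(u*v)(x)
=\frac2\pi\int_{-\pi}^\pi(1-\cos x\xi)\rho_A^q\rho_B^q\,d\xi+(u*v)(x).$$
We have $\rho_A^q\leq1/\Re\Psi_A\leq C\xi^{-2}$. So by \eqref{mass} the part
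of the integral over $|\xi|\leq\lambda$ is at most
$Cx^2\lambda U_B(1/\lambda)$. This bound does not depend on $q$, and it tends
to $0$ with $\lambda$ because $\E B=\infty$. On $\lambda\leq|\xi|\leq\pi$ the
integrand converges uniformly as $q\downarrow0$. Therefore
$$\bar a(x):=\limsup_{q\downarrow0}a_q(x)\leq\frac4\pi I_0(\pi)+(u*v)(|x|),
\qquad x\in\ZZ .$$
By \eqref{lap}, $u([0,n])\leq e/\Psi_A(i/n)\leq eU_A(n)$, and similarly for
$v$. Proposition \ref{key}(i) now gives
$$\sum_{k=0}^n(u*v)(k)\leq u([0,n])\,v([0,n])\leq Cn,\qquad n\geq1 .$$
Averaging the inequality $\bar a(\pm n)\leq\bar a(\pm k)+\bar a(\pm(n-k))$
over $k=0,\dots,n$, we conclude that $M:=\sup\bar a<\infty$.

\emph{Step 4: conclusion.} Choose a sequence $q\downarrow0$ along which $a_q$
converges pointwise to a function $a$. Then $0\leq a\leq M$. Conditioning on
the first jump of $S$ gives $(1+q)W^q(x)=v^q(x)+\E W^q(x+A)$. Subtracting the
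same identity at $x=0$, we get
$$\E\big(a_q(x+A)-a_q(A)\big)-(1+q)a_q(x)=v^q(x)-v^q(0).$$
By \eqref{subadd}, $|a_q(x+A)-a_q(A)|\leq a_q(x)+a_q(-x)$, so dominated
convergence applies. With $\kappa:=1-\E a(A)$ we obtain
$\E a(x+A)-a(x)=v(x)-\kappa$ for all $x\in\ZZ$. Iteration gives
$$\E a(x+S_n)-a(x)=\sum_{i<n}\E v(x+S_i)-n\kappa .$$
The function $v$ is bounded and vanishes on the negative integers. Letting
$x\to-\infty$ with $n$ fixed, we find $n|\kappa|\leq M$ for every $n$, so
$\kappa=0$. Taking $x=0$ and letting $n\to\infty$, we get
$W(0)=\sum_i\E v(S_i)\leq M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm1}]
Combine Proposition \ref{dich} with Proposition \ref{limit} for $\delta=1$.
\end{proof}

Together with Proposition \ref{key}, the same two propositions give a tail
test that needs no symmetry.

\begin{corollary}\label{ladder}
If $J(U_A,U_B)=\infty$, then the step chain is recurrent. The converse holds
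if \eqref{regB} is satisfied by $B$ or by $A$.
\end{corollary}

\section{Proof of Theorem \ref{tm2}}

\begin{proof}[Proof of Theorem \ref{tm2}]
For symmetric laws the Wiener--Hopf factorization
\cite[Sections XII.3 and XVIII.3]{Fel} reads
\begin{equation}\label{WH}
|\Psi_A|^2=c_-\Psi_-,\qquad|\Psi_B|^2=c_+\Psi_+,
\end{equation}
with constants $c_\pm\in(0,\infty)$. By \eqref{lap}, \eqref{outer} and Lemma
\ref{geo},
$$U_A(r)^{-2}\asymp\Psi_A(i/r)^2=c_-\exp\big(P_{1/r}\log\Psi_-\big)
\asymp U_-(r)^{-2}.$$
Thus $U_A\asymp U_-$, and likewise $U_B\asymp U_+$.

(i) We have $r/U_A(r)\to\E A$ and $r^2/U_-(r)^2\to\int y^2\mu_-(dy)$. So
$\E A<\infty$ exactly when $\mu_-$ has finite variance. The function
$\arg\Psi_A$ is odd, and it is conjugate to the even function
$\log|\Psi_A|=\frac12\log(c_-\Psi_-)$. This means that
$\arg\Psi_A=-\theta_-$ a.e.\ on $(0,\infty)$, and so
$\rho_A=\cos\theta_-/\sqrt{c_-\Psi_-}$. The same applies to $B$, and the claim
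follows from Theorem \ref{tm1}.

(ii), (iii) By Lemmas \ref{adm} and \ref{J}(ii), condition \eqref{tail} is
equivalent to $J(U_A,U_B)=\infty$. By \eqref{WH}, regularity of $\mu_+$ is
equivalent to \eqref{regB}, and similarly for $\mu_-$ and $A$. Now apply
Corollary \ref{ladder}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
By Karamata's theorem, $U_+(r)^{-2}\asymp r^{-\beta}L(r)$. For a sufficiently
large fixed $\Lambda$ and all large $r$ we have
$$\mu_+(r<|y|\leq\Lambda r)\geq c\,U_+(r)^{-2}.$$
Taking $r=1/(\Lambda\xi)$ shows that $\mu_+$ is regular. By \eqref{es}, the
same bound shows that $e_{U_+}$ stays away from $0$ and $1$. Hence, by
\eqref{K}, $J(U_-,U_+)<\infty$ implies $\int_1^\infty U_-U_+r^{-2}dr<\infty$.
The converse follows from $U_\pm'\leq U_\pm/r$. This proves the first claim.
For the second, note that $U_-(r)\asymp r^{\alpha/2}$.
\end{proof}

\begin{remark}\label{rem}
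(i) \emph{Regular laws.} A symmetric unimodal law is the law of $\Theta Y$,
with $\Theta$ uniform on $[-1,1]$ and independent of $Y$. Then
$\Psi(\xi)=\E(1-\sin(\xi Y)/(\xi Y))\geq c\,\E(1\wedge\xi^2Y^2)$, so the law
is regular. A symmetric law $m$ is also regular if
$r^2m(|y|>r)\leq C\int_{|y|\leq r}y^2m(dy)$ for large $r$. This holds in the
domain of attraction of every stable law, including the normal law.

(ii) \emph{Regularity is needed.} Shepp \cite{Sh64} constructed recurrent
symmetric random walks with arbitrarily heavy tails. Let $\mu_-=\mu_+$ be the
jump law of such a walk, with $\mu_\pm(|y|>r)\geq r^{-1/2}$ for large $r$.
Then $U_\pm\leq Cr^{1/4}$, so \eqref{tail} fails although the chain is
recurrent.

(iii) \emph{The cosines are needed.} The most obvious generalization of
$\alpha+\beta\geq2$ would be the condition
$\int_0^1(\Psi_-\Psi_+)^{-1/2}d\xi=\infty$. By Theorem \ref{tm2}(i) it is
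necessary for recurrence when both variances are infinite. It is not
sufficient. Take symmetric unimodal densities that equal
$|y|^{-1}(\log|y|)^{-3}$ for $\mu_-$ and $|y|^{-3}(\log|y|)^2$ for $\mu_+$
when $|y|$ is large. Then $U_-\asymp\log r$ and $U_+\asymp r(\log r)^{-3/2}$
for $r\geq2$. By Lemma \ref{geo},
$$\int_0^1\frac{d\xi}{\sqrt{\Psi_-\Psi_+}}\geq
\frac18\int_1^\infty U_-U_+\frac{dr}{r^2}=\infty .$$
On the other hand,
$\int_2^\infty U_-'U_+'\,dr\leq C\int_2^\infty U_-'(\log r)^{-3/2}dr$, which is
finite by integration by parts. So the chain is transient.

(iv) \emph{Two recurrent symmetric walks can give a transient chain.} Rogozin
and Foss \cite{RF} found a transient step chain made of two centered walks.
For a symmetric example put $g(s):=\frac s4\sin\log s$. Take symmetric
unimodal densities with
$$f_-(y)=y^{-2}e^{g(\log y)},\qquad f_+(y)=y^{-2}e^{-g(\log y)}(\log y)^4$$
for large $y$. Since $|g'|\leq\sqrt2/4$, we have
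$U_\pm(r)^{-2}\asymp rf_\pm(r)$ for large $r$. Both functions $U_\pm^2/r$ are
unbounded, so each walk is recurrent by Lemma \ref{J}(i) and Theorem
\ref{tm2}(ii). But $U_-U_+\asymp r(\log r)^{-2}$, so \eqref{tail} fails and
the step chain is transient.
\end{remark}

\section{Proof of Theorem \ref{tm3}}

Put $\langle x\rangle:=\tau\lfloor x/\tau\rfloor$. By (P) and periodicity,
$$K(x,\cdot)=\varepsilon\,m_0(\cdot-\langle x\rangle)
+(1-\varepsilon)\widetilde K(x,\cdot)$$
for a periodic Markov kernel $\widetilde K$. In particular, the projection of
$K$ modulo $\tau$ satisfies Doeblin's condition, so it has a unique invariant
probability measure $\pi$. Since $K$ commutes with $p$, and every
$p$-invariant measure is $K$-invariant, $\pi$ is also the unique invariant
probability measure of the projection of $p$. Define
$$\omega:=\sum_{k\geq0}\varepsilon(1-\varepsilon)^k\,m_0\widetilde K^k,$$
and let $\eta$ be the image of $\omega$ under $x\mapsto\langle x\rangle$.

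\begin{lemma}\label{embed}
If the random walk with jump law $\eta$ is recurrent (respectively,
transient), then so is the periodic chain.
\end{lemma}
\begin{proof}
The chain $Y$ with kernel $K$ is obtained from $X$ by retaining each time
$n\geq1$ independently with probability $1/2$. In particular
$\sum_{n\geq1}K^n=\frac12\sum_{n\geq1}p^n$.

We realize $Y$ by tossing, at each step, an independent coin with success
probability $\varepsilon$. On a success $Y$ moves from $x$ according to
$m_0(\cdot-\langle x\rangle)$, and on a failure it moves according to
$\widetilde K$. Let $\Sigma_n$ be the value of $\langle x\rangle$ at the $n$-th
success. By periodicity, $\{\Sigma_n\}_{n\geq1}$ is a random walk with jump
law $\eta$. Given $\Sigma_n$, the expected occupation measure of $Y$ between
the $n$-th success and the next one is
$\varepsilon^{-1}\omega(\cdot-\Sigma_n)$.

If this walk is recurrent, it returns infinitely often to a bounded set. Since
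$m_0$ has bounded support, so do $Y$ and $X$. If it is transient, its Green
measure is uniformly bounded on the translates of any bounded set $D$. Then
$\sum_nK^n(x,D)<\infty$, and hence $\sum_np^n(x,D)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm3}]
We have $\omega=\varepsilon m_0+(1-\varepsilon)\omega\widetilde K$, and
therefore
\begin{equation}\label{stat}
\omega K=\omega-\varepsilon m_0+\varepsilon\,\eta*m_0 .
\end{equation}
The measure $\eta$ is carried by $\tau\ZZ$. Thus \eqref{stat} shows that the
projection of $\omega$ modulo $\tau$ is invariant, so it equals $\pi$. The
measure $\omega':=(\omega+\omega K)/2$ also projects to $\pi$. From
$(I+K)p=2K$ we get $\omega'p=\omega K$, and so
$2(\omega'-\omega'p)=\omega-\omega K$. Taking Fourier transforms in
\eqref{stat} now gives
\begin{equation}\label{wald}
2\int e^{i\xi x}\,\Psi_{\mu_x}(\xi)\,\omega'(dx)
=\varepsilon\,\big(1-\Psi_{m_0}(\xi)\big)\Psi_\eta(\xi).
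\end{equation}
Note that $\int\Psi_{\mu_x}\,\omega'(dx)=\Psi_{\bar\mu}$.

Fix $\xi$, and put $\ell(y):=1-\cos\xi y$ and $R:=\Re\Psi_\eta(\xi)+\xi^2$. We
use the inequality $\ell(y\pm y')\leq2\ell(y)+2\ell(y')$. Since
$|x-\langle x\rangle|\leq\tau$, we have $\int\ell\,d\omega\leq CR$. Since
$\omega K\leq\omega+\eta*m_0$, we also have $\int\ell\,d(\omega K)\leq CR$,
and hence $\int\ell\,d\omega'\leq CR$. Consequently
\begin{equation}\label{re}
\Re\Psi_{\bar\mu}(\xi)=\iint\ell(y-x)\,p(x,dy)\,\omega'(dx)
\leq2\int\ell\,d\omega'+2\int\ell\,d(\omega K)\leq CR .
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{elem},
$$\Big|\int(e^{i\xi x}-1)\Psi_{\mu_x}\,\omega'(dx)\Big|^2
\leq4\Re\Psi_{\bar\mu}\int\ell\,d\omega'\leq CR\,\Re\Psi_{\bar\mu}.$$
Similarly, $|\Psi_{m_0}\Psi_\eta|^2\leq C\xi^2\Re\Psi_\eta$. So \eqref{wald}
yields
\begin{equation}\label{err}
|2\Psi_{\bar\mu}-\varepsilon\Psi_\eta|\leq
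C\sqrt{R\,\Re\Psi_{\bar\mu}}+C|\xi|\sqrt{\Re\Psi_\eta}.
\end{equation}

If $\eta=\delta_0$, then \eqref{re} and \eqref{err} give
$|\Psi_{\bar\mu}|\leq C\xi^2$. In this case $\bar\mu$ is centered with finite
variance, and both random walks are recurrent.

Let $\eta\neq\delta_0$. Then $\bar\mu\neq\delta_0$ by \eqref{wald}. By
\eqref{elem}, near the origin we have $R\leq C\Re\Psi_\eta$ and
$\xi^2\leq C\Re\Psi_{\bar\mu}$. Thus \eqref{re} and \eqref{err} become
$$\Re\Psi_{\bar\mu}\leq C\Re\Psi_\eta,\qquad
|2\Psi_{\bar\mu}-\varepsilon\Psi_\eta|\leq
C\sqrt{\Re\Psi_\eta\,\Re\Psi_{\bar\mu}} .$$
Taking real parts in the second estimate and using the first, we get
$\Re\Psi_\eta\leq C\sqrt{\Re\Psi_\eta\,\Re\Psi_{\bar\mu}}$. Hence
$\Re\Psi_\eta\asymp\Re\Psi_{\bar\mu}$, and Lemma \ref{pert} applies to
$z=\varepsilon\Psi_\eta$ and $z'=2\Psi_{\bar\mu}$. By \eqref{CF}, the walks
with jump laws $\eta$ and $\bar\mu$ are both recurrent or both transient.
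Lemma \ref{embed} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
In both cases $p$ has a positive density, which is bounded below on
$Q\times Q$. In case (ii) this follows from the joint continuity and
positivity of symmetric stable densities on compact subsets of the parameter
range $(0,2]\times(0,\infty)$. Hence (P) holds, and $\pi$ is equivalent to
Lebesgue measure on $Q$.

Uniformly in $x$ and for small $|\xi|$, we have
$\Psi_{\mu_x}(\xi)\geq c|\xi|^{\alpha(x)}$, and
$\Psi_{\mu_x}(\xi)\leq C|\xi|$ whenever $\alpha(x)\geq1$. If $\alpha\geq1$
a.e., then $\Psi_{\bar\mu}\leq C|\xi|$. Otherwise $\alpha\leq\alpha_1<1$ on a
set of positive measure for some $\alpha_1$, and then
$\Psi_{\bar\mu}\geq c|\xi|^{\alpha_1}$. The claim follows from Theorem
\ref{tm3} and \eqref{CF}.
\end{proof}

\section{Discrete state case}

All three theorems were proved for $\St=\ZZ$ as well. On $\ZZ$ the quantity
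$W(0)=\sum_nu(n)v(n)$ is Kemperman's series. It is also the expected number of
common points of two independent renewal processes. Proposition \ref{limit}
with $\delta=\pi$ therefore gives the following.

\begin{corollary}
Let $u$ and $v$ be the renewal sequences of positive integer-valued random
variables $A$ and $B$ with infinite means. Then
$$\sum_{n\geq0}u(n)v(n)<\infty\quad\Longleftrightarrow\quad
\int_{-\pi}^{\pi}\Re\frac1{1-\E e^{i\xi A}}\;
\Re\frac1{1-\E e^{i\xi B}}\,d\xi<\infty .$$
\end{corollary}

In \cite[Section 5]{San} two questions about stable-like chains on $\ZZ$ were
left open: the step case with $\alpha+\beta=2$, and the periodic case with
smallest index equal to $1$. Under a polynomial rate of convergence, the first
is covered by the lattice version of \cite{MPW}. Our results settle both
questions with no such assumption.

\begin{corollary}
Let $\St=\ZZ$. Assume that each $\mu_i$ is symmetric, with
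$\mu_i(\{j\})\asymp|j|^{-\alpha(i)-1}$ for large $|j|$ and
$\alpha(i)\in(0,2)$.
\begin{enumerate}
\item[(i)] The step chain with indices $\alpha$ and $\beta$ is recurrent if
and only if $\alpha+\beta\geq2$.
\item[(ii)] The periodic chain is recurrent if and only if
$\min_i\alpha(i)\geq1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) is a case of Corollary \ref{c1}. In (ii), any state can be reached
from any other in two steps by passing through a distant point. Hence (P)
holds and $\pi$ charges every point of $Q$. It follows that $\bar\mu$ is
symmetric, with $\bar\mu(\{j\})\asymp|j|^{-\min\alpha-1}$ for large $|j|$. By
\eqref{CF}, the walk with this jump law is recurrent if and only if
$\min\alpha\geq1$. Now apply Theorem \ref{tm3}.
\end{proof}

\end{document}
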